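\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ntwo}{\mathbf N_{2,2}}
\newcommand{\Ktwo}{\mathbf K_2}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Sparse quadrics and linear syzygies]{Sparse quadrics, linear syzygies, and subexponential degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
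A space of quadrics is called $s$-sparse if it is spanned by quadrics involving at most $s$ variables each. We study reduced schemes $X\subset\PP^{n-1}$ whose ideal is generated by such a space and has only linear first syzygies. We prove that
\[
\log\deg X\le c_s\,n^{1-1/(s^2+s)}\log n ,
\]
whereas the bound of Alzati and Sierra is exponential in the codimension. Together with the recent proof of the Eisenbud--Green--Harris conjecture, this bounds the regularity sublinearly when $X$ is arithmetically Cohen--Macaulay, and answers a question of Constantinescu, Kahle and Varbaro for these schemes. No assumption is made on the singularities or on the number of components. In particular, the results apply to all radical binomial ideals and to toric varieties which are not normal.

The main tool is a covering theorem for the zeros of an arbitrary sparse system of quadrics.

\bigskip
\noindent\textit{Keywords:} linear syzygies, degree, Castelnuovo--Mumford regularity, sparse polynomials, toric varieties, sunflowers.
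\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S=\C[x_1,\dots,x_n]$ and let $X\subset\PP^{n-1}$ be a reduced scheme of codimension $e$ whose ideal $I_X$ is generated by quadrics. Then $\deg X\le 2^e$, and if $X$ is arithmetically Cohen--Macaulay (ACM), then $\reg(S/I_X)\le e$. Complete intersections attain both bounds, and they have no linear syzygies. The opposite case is that of property $\Ntwo$, where all first syzygies are generated by linear ones \cite{EGHP}. The familiar varieties with this property, such as Segre varieties, Veronese varieties and Grassmannians of lines, are far from the two bounds: their degree is $\exp(O(\sqrt n))$ and their regularity is $O(\sqrt n)$. This leads to the following question.

\begin{center}
\textit{Do linear syzygies change the order of growth of degree and regularity?}
\end{center}

\medskip
\noindent\textbf{Problems.} More precisely, we consider two problems.
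\begin{enumerate}
\item[(a)] (Subexponential degree) Alzati and Sierra \cite{AS} proved that $\Ntwo$ implies $\binom{\deg X}{2}\le\binom{2e-1}{e-1}$. This is asymptotically $\deg X\le 2^e/\sqrt[4]{\pi e}$. Is the degree in fact $\exp(o(n))$?
\item[(b)] (Sublinear regularity) Constantinescu, Kahle and Varbaro \cite{CKV} asked whether the regularity of quadratic ideals with linear syzygies can grow linearly in $n$. Avramov, Conca and Iyengar \cite{ACI} have a linear bound for Koszul algebras. In the Cohen--Macaulay case a theorem of Yang gives $\reg(S/I_X)\le\lceil e/2\rceil$ (see \cite[\S2.4]{Y}). Sublinear bounds were proved for monomial ideals by Dao, Huneke and Schweig \cite{DHS}, and for toric ideals of bipartite graphs by Greif and McCullough \cite{GM}.
\end{enumerate}

We solve (a), and the ACM case of (b), for all reduced schemes whose quadrics involve a bounded number $s$ of variables each. Binomials have $s\le4$, and trinomials such as the Pl\"ucker relations for lines have $s\le6$. Our bound is
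\[
\log\deg X\le c_s\,n^{1-1/(s^2+s)}\log n ,
\]
and a bound of the same form holds for $\reg(S/I_X)$ if $X$ is ACM. If $X$ is irreducible, $n$ can be replaced by $e$. Neither problem is settled here for arbitrary quadrics or for nonreduced schemes. The passage from degree to regularity uses the Eisenbud--Green--Harris conjecture, proved in the recent preprint \cite{OAI}. The degree bounds do not depend on it.

The method is to reconstruct a zero of the quadrics from few of its coordinates. Once a small random set of coordinates is known, many sparse quadrics give linear equations for the others, or allow one to predict such equations. After a bounded number of rounds the zero is confined to an affine space on which few independent quadratic terms survive. Linear syzygies force this space to be small. Compression by random sampling is borrowed from Katz and Trevisan \cite{KT}, and the covering theorem is in the spirit of the container method of Kleitman and Winston \cite{KW}.

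\medskip
\noindent\textbf{Organization of the paper.} Section \ref{s:prelim} contains the definitions and the results which we quote. In Section \ref{s:dense} we show that a base point free system of quadrics with linear syzygies on $\C^w$ has dimension at least $(w/48)^2$. This is the only place where syzygies are used. Section \ref{s:cover} proves the covering theorem (Theorem \ref{cover}), and this is the only place where sparsity is essential. In Section \ref{s:main} we combine the two to obtain the degree bound (Theorem \ref{main}) and its consequences for regularity and for toric varieties. Section \ref{s:ex} gives examples and open questions.

\section{Definitions and Preliminaries}\label{s:prelim}

We work over $\C$ and assume $n\ge2$. For a subspace $Q\subset S_2$, the syzygies of $Q$ are the elements of the kernel of the multiplication map $Q\otimes S\to S$. Those in $Q\otimes S_1$ are the \textit{linear} syzygies.

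\begin{Def}
Let $Q\subset S_2$ be a subspace.
\begin{itemize}
\item[(a)] $Q$ is \textit{$s$-sparse} if it is spanned by quadrics each of which involves at most $s$ of the variables $x_1,\dots,x_n$.
\item[(b)] $Q$ satisfies \textit{condition $\Ktwo$} if all Koszul syzygies $q\otimes q'-q'\otimes q$, with $q,q'\in Q$, lie in the submodule generated by the linear syzygies \cite{V}.
\item[(c)] A reduced scheme $X$ satisfies \textit{property $\Ntwo$} if $I_X$ is generated by $(I_X)_2$ and all syzygies of $(I_X)_2$ are generated by linear ones. We call $X$ \textit{$s$-sparse} if $(I_X)_2$ is.
\end{itemize}
\end{Def}

Property $\Ntwo$ implies condition $\Ktwo$. The advantage of the latter is that it passes to all linear sections. For a linear subspace $W\subset\C^n$, let $Q|_W\subset\Sym^2W^*$ be the space of restrictions to $W$.

\begin{Lem}\label{restrict}
If $Q$ satisfies $\Ktwo$, then so does $Q|_W$.
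\end{Lem}

\begin{proof}
The restriction map $Q\otimes S\to Q|_W\otimes\Sym W^*$ sends linear syzygies to linear syzygies. Every Koszul syzygy of $Q|_W$ is the image of one of $Q$.
\end{proof}

We use the following known results.

\begin{Thm}\label{quoted}\
\begin{itemize}
\item[(a)] \textup{(Sunflowers \cite{ER})} Among more than $k!\,L^k$ distinct sets of size at most $k$, there are $L$ sets whose pairwise intersections are all equal.
\item[(b)] \textup{(Zero patterns \cite{RBG})} Let $\Phi_1,\dots,\Phi_N$ be polynomials of degree at most $D$ on $\C^k$. As $z$ runs over $\C^k$, the set $\{i:\Phi_i(z)=0\}$ takes at most $\binom{ND+k}{k}\le(ND+1)^k$ values.
\item[(c)] \textup{(B\'ezout)} A subset of $\C^k$ defined by polynomials of degree at most $D$, where $D\ge1$, has at most $D^{k+1}$ irreducible components.
\item[(d)] \textup{(Eisenbud--Green--Harris for quadrics \cite{OAI})} A homogeneous ideal of $\C[y_1,\dots,y_e]$ which contains a regular sequence of $e$ quadrics has the same Hilbert function as a monomial ideal containing $y_1^2,\dots,y_e^2$.
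\end{itemize}
\end{Thm}

Part (c) follows from \cite[Example 12.3.1]{F}, because $k+1$ general linear combinations of the polynomials define the same set. We also need the linear form of a sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

\begin{Lem}\label{sample}
Let $V_1,\dots,V_N$ be subspaces of a vector space of dimension $d$. Select indices independently, each with probability at least $\theta>0$. Then the expected number of $V_j$ not contained in the sum of the selected subspaces is at most $d/\theta$.
\end{Lem}

\begin{proof}
Call $j$ \textit{new} if $V_j$ is not contained in the sum of the selected $V_i$ with $i<j$. This event is independent of the selection of $j$. At most $d$ indices are both new and selected. So the expected number of new indices is at most $d/\theta$. Every index counted in the statement is new.
\end{proof}

\noindent\textbf{Convention.}
\begin{itemize}
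\item Zero sets carry the reduced structure. The degree is the sum of the degrees of the components of maximal dimension.
\item We fix $s\ge2$ and put $\eta=1/(s^2+s)$. All constants in $O(\cdot)$ depend only on $s$.
\end{itemize}

\section{Linear syzygies and the number of quadrics}\label{s:dense}

In this section $V$ is a Hermitian vector space of dimension $w$, and $Q$ is a subspace of $\Sym^2V\subset V\otimes V$ of dimension $g\ge1$. Let $P$ be the orthogonal projector of $V\otimes V$ onto $Q$. Its two partial traces coincide, and we denote this operator on $V$ by $\rho$. Subscripts indicate the tensor factors on which an operator acts, and $\tau_{ij}$ exchanges the factors $i$ and $j$.

We first choose good coordinates. The argument is a variant of those of Kempf and Ness \cite{KN} and of Gurvits \cite{G}.

\begin{Lem}\label{scale}
Suppose that $\dim(Q\cap U\cdot V)\le\delta\dim U$ for every subspace $U\subset V$. Then, after replacing $Q$ by its image under some $h\in GL(V)$, we have $\rho\le\frac32\delta$.
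\end{Lem}

\begin{proof}
Let $\omega\in\bigwedge^g\Sym^2V$ be a Pl\"ucker vector of $Q$, and put
\[
\Psi(h)=\log\|h\omega\|^2-3\delta\log|\det h|^2+\tr(h^*h).
\]
We claim that $\Psi$ attains its minimum on $GL(V)$.

Let $v_1,\dots,v_w$ be an orthonormal basis. After normalization, the monomials $v_iv_j$ with $i\le j$ form an orthonormal basis of $\Sym^2V$. Let $\omega_B$ be the Pl\"ucker coordinate of a set $B$ of $g$ monomials. Call $B$ \textit{admissible} if, for every $u$, at most $\delta u$ of its members have $i\le u$. Order the monomials so that those with larger $i$ come first. An element of $Q$ whose leading monomial has $i\le u$ lies in $\langle v_1,\dots,v_u\rangle\cdot V$. Hence the leading monomials of $Q$ form an admissible set $B$, and $\omega_B\ne0$. By compactness of the unitary group there is $\epsilon>0$ such that
\[
\sum_{B\text{ admissible}}|\omega_B|^2\ge\epsilon
\]
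for every orthonormal basis.

Now take an orthonormal eigenbasis of $h^*h$, with eigenvalues $\alpha_1\le\dots\le\alpha_w$. The numbers $b_i=\max(0,-\log\alpha_i)$ are nonincreasing. For admissible $B$, summation by parts gives
\[
\sum_{v_iv_j\in B}\log(\alpha_i\alpha_j)\ \ge\ -2\sum_{v_iv_j\in B}b_i\ \ge\ -2\delta\sum_{i=1}^wb_i .
\]
Since $\|h\omega\|^2=\sum_B|\omega_B|^2\prod_{v_iv_j\in B}\alpha_i\alpha_j$, we obtain
\[
\Psi(h)\ge\log\epsilon+\sum_{i=1}^w(\alpha_i-3\delta\log\alpha_i-2\delta b_i).
\]
Each summand is bounded below and tends to infinity as $\alpha_i\to0$ or $\alpha_i\to\infty$. This proves the claim.

Let $h$ be a minimum, and let $\rho$ be the operator attached to $hQ$. For Hermitian $Y$, the derivative of $\Psi(e^{tY/2}h)$ at $t=0$ is $\tr\big((2\rho-3\delta+hh^*)Y\big)$. It vanishes for all $Y$, so $2\rho=3\delta-hh^*\le3\delta$.
\end{proof}

\begin{Prop}\label{dense}
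If $Q$ satisfies $\Ktwo$ and has no nonzero common zero in $V^*$, then $w\le48\sqrt g$.
\end{Prop}

\begin{proof}
Choose a nonzero subspace $W\subset V^*$ minimizing $\dim(Q|_W)/(\dim W)^2$. It suffices to prove the statement for $Q|_W$. So by Lemma \ref{restrict} we may assume $W=V^*$. For $U\subset V$ of dimension $u$ we then have
\[
\dim(Q\cap U\cdot V)=g-\dim Q|_{U^\perp}\le g-g\,\frac{(w-u)^2}{w^2}\le\frac{2g}{w}\,u .
\]
By Lemma \ref{scale} we may assume that $\rho\le\Delta$, where $\Delta=3g/w$.

Let $\mathcal L\subset Q\otimes V\subset V^{\otimes3}$ be the space of linear syzygies, with orthogonal projector $\Pi$. Every $\lambda\in\mathcal L$ satisfies $(1+\tau_{13}+\tau_{23})\lambda=0$. Also $P_{12}\tau_{13}\lambda=P_{12}\tau_{23}\lambda$, because $\tau_{13}=\tau_{12}\tau_{23}\tau_{12}$. So $\mathcal L$ lies in the eigenspace for $-\frac12$ of the Hermitian operator $P_{12}\tau_{23}P_{12}$. Therefore
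\[
\Pi\le4(P_{12}\tau_{23}P_{12})^2=4P_{12}P_{13}P_{12}.
\]
Let $\sigma$ be the partial trace of $\Pi$ over the third factor. Then $0\le\sigma\le4P(\rho\otimes1)P\le4\Delta P$, and so
\begin{equation}\label{traces}
\tr\Pi=\tr\sigma\le4\Delta g,\qquad\tr\sigma^2\le16\Delta^2g .
\end{equation}

Next consider the space
\[
\mathcal M=\{\xi\in\mathcal L\otimes V:\ (1+\tau_{34})\xi\in V\otimes V\otimes Q\}.
\]
Condition $\Ktwo$ says that every $q\otimes q'-q'\otimes q$ equals $(1+\tau_{34})\xi$ for some $\xi\in\mathcal L\otimes V$. Hence $\dim\mathcal M\ge\binom g2$. For $\xi\in\mathcal M$ we have $(1+\tau_{34})\xi=2P_{34}\xi$. So the operator
\[
T=\Pi_{123}(2P_{34}-\tau_{34})\Pi_{123}
\]
is the identity on $\mathcal M$, and its Hilbert--Schmidt norm satisfies $\|T\|^2\ge\binom g2$.

On the other hand, $0\le\Pi_{123}P_{34}\Pi_{123}\le1$, and (\ref{traces}) gives
\begin{align*}
\|\Pi_{123}P_{34}\Pi_{123}\|^2&\le\tr(\Pi_{123}P_{34})=\tr(\Pi\rho_3)\le4\Delta^2g,\\
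\|\Pi_{123}\tau_{34}\Pi_{123}\|^2&=\tr(\Pi_{123}\Pi_{124})=\tr\sigma^2\le16\Delta^2g .
\end{align*}
Thus $\|T\|\le8\Delta\sqrt g$. Comparing the two estimates, $g-1\le128\Delta^2=1152\,g^2/w^2$. If $g\ge2$, this yields $w^2\le2304\,g$. If $g=1$, then $w=1$, since there is no nonzero common zero.
\end{proof}

\section{Flower decompositions and Covering by affine spaces}\label{s:cover}

Throughout this section $Q\subset S_2$ is $s$-sparse, and nothing is assumed about its syzygies. Fix a basis $q_1,\dots,q_g$ of $Q$ such that the set $\Sigma_j\subset\{1,\dots,n\}$ of variables of $q_j$ has at most $s$ elements. Note that $g\le n^2$. Fix also a real number $m\ge n^{1-\eta}$, and put
\[
\ell=\binom s2,\qquad L=\big\lceil n^{(s+2)\eta}\big\rceil .
\]
Since $(s+2)(s-1)\eta=1-2\eta$, we have
\begin{equation}\label{Lsize}
nL^{s-1}=O(m^2).
\end{equation}

\medskip
\noindent\textbf{Flower decompositions.} A \textit{flower} is a set $F$ of $L$ indices $j$, together with a set $C$, its \textit{core}, such that $C\subset\Sigma_j$ for all $j\in F$ and the \textit{petals} $P_j=\Sigma_j\setminus C$ are pairwise disjoint. The \textit{mixed part} of a quadric in the variables $\Sigma_j$ is the sum of its terms with one variable in $C$ and one in $P_j$. It is a bilinear form in $(x_C,x_{P_j})$.

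\begin{Lem}\label{flower}
There are sets $\{1,\dots,g\}=J^0\supset J^1\supset\dots\supset J^\ell$, a partition of each $J^\nu$ with $\nu\ge1$ into flowers with nonempty cores, and decompositions
\[
q_j=r_j+\sum_{\nu\ge1:\ j\in J^\nu}\beta_j^\nu
\]
with the following properties.
\begin{itemize}
\item[(a)] For $j\in J^\nu$, the form $\beta_j^\nu$ is the mixed part of $q_j-\sum_{\kappa<\nu}\beta_j^\kappa$ with respect to the flower of $J^\nu$ containing $j$.
\item[(b)] The remainders $r_j$ span a space of dimension $O(m^2)$.
\end{itemize}
\end{Lem}

\begin{proof}
Suppose that $J^{\nu-1}$ is constructed, and put $q_j^\nu=q_j-\sum_{\kappa<\nu}\beta_j^\kappa$ for $j\in J^{\nu-1}$. Choose a maximal family of disjoint flowers in $J^{\nu-1}$ in which every $q_j^\nu$ has a nonzero mixed part. Let $J^\nu$ be their union, and define $\beta_j^\nu$ by (a). For $j\in J^{\nu-1}\setminus J^\nu$ put $r_j=q_j^\nu$. Each $\beta_j^\nu$ removes at least one squarefree monomial from $q_j$. Hence $J^{\ell+1}=\emptyset$.

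To prove (b), fix $\nu\le\ell+1$ and a variable $x_i$. Let $\mathcal N$ be the set of $k\ne i$ such that $x_ix_k$ occurs in $r_j$ for some $j\in J^{\nu-1}\setminus J^\nu$. For each $k\in\mathcal N$ choose one such $j=j(k)$. A given set $\Sigma_{j(k)}$ arises from at most $s$ values of $k$.

Suppose that $|\mathcal N|>s!\,(L+s)^{s-1}$. Apply Theorem \ref{quoted}(a) to the sets $\Sigma_{j(k)}\setminus\{i\}$. We find $L+s$ values of $k$ for which the sets $\Sigma_{j(k)}$ are distinct and have a common pairwise intersection $C$, which contains $i$. At least $L$ of these $k$ lie outside $C$. For them $x_ix_k$ belongs to the mixed part of $q_{j(k)}^\nu$. This gives one more flower and contradicts maximality.

So $|\mathcal N|=O(L^{s-1})$. Including the squares, the $r_j$ involve only $O(nL^{s-1})$ monomials altogether, and (b) follows from (\ref{Lsize}).
\end{proof}

\medskip
\noindent\textbf{Controlled maps.} We need to record that certain data attached to a point can be computed from few parameters by few formulas.

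\begin{Def}
Let $Z\subset\C^n$ be a finite set, and let $t:\C^n\to\C^k$ be a linear map. A map $f:Z\to\C^N$ is \textit{$b$-controlled by $t$} if $k\le bm$, $N\le n^b$, and $Z$ is a union of at most $n^{bm}$ parts on each of which
\[
f(a)=\frac{\big(\Phi_1(t(a)),\dots,\Phi_N(t(a))\big)}{\Phi_0(t(a))} .
\]
Here the $\Phi_i$ are polynomials of degree at most $n^b$ depending on the part, and the denominator does not vanish on the part. We say \textit{controlled} if $b=O(1)$.
\end{Def}

A controlled map stays controlled if we shrink $Z$ or add $O(m)$ coordinates to $t$. Each operation in the next lemma replaces $b$ by a constant depending only on $b$ and $s$. We shall apply only $O(1)$ operations in succession.

\begin{Lem}\label{control}
Let $f$ consist of $O(1)$ maps controlled by $t$.
\begin{itemize}
\item[(a)] Divide $Z$ into $n^{O(m)}$ parts. Suppose that a map with $n^{O(1)}$ entries is given on each part by polynomials of degree $n^{O(1)}$ in the entries of $f$ and $t$. Then it is controlled.
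\item[(b)] The set of vanishing entries of $f(a)$ takes $n^{O(m)}$ values on $Z$.
\item[(c)] If $f$ is a list of matrices $M_i$, there is a controlled list of matrices $M_i^+$ with $M_iM_i^+M_i=M_i$.
\end{itemize}
\end{Lem}

\begin{proof}
For (a), take a common refinement of the partitions, substitute, and use a common denominator. For (b), apply Theorem \ref{quoted}(b) on each part.

For (c), let $k$ be a possible size of a minor of $M_i$. Since $Z$ is finite, we can choose constant matrices $B_{ik},B'_{ik}$ such that, for every $a\in Z$, the $k\times k$ matrix $B_{ik}M_i(a)B'_{ik}$ is invertible exactly when $\rank M_i(a)\ge k$. By (a) and (b), the list of all the ranks takes $n^{O(m)}$ values. On a part where this list is constant, put
\[
M_i^+=B'_{ik}(B_{ik}M_iB'_{ik})^{-1}B_{ik},\qquad k=\rank M_i ,
\]
and $M_i^+=0$ if $k=0$. The matrices $M_i$ and $M_iB'_{ik}$ have the same image, and $M_iM_i^+$ is the identity on it. Cramer's rule shows that the list is controlled. Indeed, the product of all the determinants serves as a common denominator and has degree $n^{O(1)}$.
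\end{proof}

The identity $MM^+M=M$ implies that
\begin{equation}\label{ginv}
\ker M=\im(1-M^+M),\qquad\im M=\ker(1-MM^+),
\end{equation}
and that $M^+v$ solves $Mx=v$ whenever this system is consistent. We call a family of nonempty affine spaces $A(a)\subset\C^n$, $a\in Z$, \textit{controlled} if it is defined by a system of linear equations with controlled coefficients. In that case we can choose a point of $A(a)$, and vectors spanning its direction space, in a controlled way. The chosen point need not be $a$, even when $a\in A(a)$.

\begin{Thm}{\bf(Covering by affine spaces)}\label{cover}
Let $Z\subset\C^n$ be a nonempty finite set of common zeros of $Q$. Then there are a subset $Z'\subset Z$ with $|Z'|\ge2^{-\ell}|Z|$, a projection $t$ onto $O(m)$ coordinates, and linear subspaces $W(a)\subset\C^n$ for $a\in Z'$, such that
\begin{itemize}
\item[(a)] the family of affine spaces $a+W(a)$ is controlled by $t$;
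\item[(b)] $\dim Q|_{W(a)}=O(m^2)$ for every $a\in Z'$.
\end{itemize}
\end{Thm}

\begin{proof}
Take the decomposition of Lemma \ref{flower}. For $\nu=0,\dots,\ell$ we construct decreasing sets $Z^\nu$ and controlled families of decreasing affine spaces $A^\nu(a)=a+W^\nu(a)$, $a\in Z^\nu$. We start with $Z^0=Z$, $A^0(a)=\C^n$ and no parameters. The purpose of round $\nu$ is to make almost all the forms $\beta_j^\nu$ vanish on $W^\nu(a)$.

Suppose that round $\nu-1$ is complete, and choose a controlled point $a_0\in A^{\nu-1}(a)$. In Steps 1--3 we fix $a\in Z^{\nu-1}$ and often omit it from the notation.

\smallskip
\textit{Step 1. Removing the earlier mixed parts.} For $j\in J^\nu$ put $\gamma_j=\sum_{\kappa<\nu}\beta_j^\kappa$. Call $j$ \textit{alive} if $\gamma_j$ vanishes on $W^{\nu-1}$. For alive $j$ put
\[
f_j(x)=q_j(x)-\gamma_j(x-a_0).
\]
This polynomial involves only the variables $\Sigma_j$. Its quadratic part is $q_j-\gamma_j$, whose mixed part is $\beta_j^\nu$. Since $a-a_0\in W^{\nu-1}$, we have $f_j(a)=0$.

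Let $F$ be the flower of $J^\nu$ containing $j$, and let $C$ be its core. For $x\in\C^n$, substitute the petal coordinates of $x$ into $f_j$. The result is a polynomial
\[
f_j^x(y)=f_j(y,x_{P_j}),\qquad y\in\C^C,
\]
of degree at most two. For $w\in\C^n$ we have
\begin{equation}\label{shift}
f_j^{a+w}(y)-f_j^a(y)=\beta_j^\nu(y,w_{P_j})+(\text{a term independent of }y).
\end{equation}

\smallskip
\textit{Step 2. The new linear equations.} Put each variable in a random set $U$ with probability $n^{-\eta}$. Put each $j\in J^\nu$ in a random set $\mathcal R$ with probability $n^{2\eta-1}$. All these choices are independent. For each flower $F$ of $J^\nu$ let
\[
N_F=\big\langle\,f_j^a\ :\ j\in F\text{ alive},\ P_j\subset U\,\big\rangle .
\]
Every element of $N_F$ vanishes at $a_C$. Call an alive $j\in F$ \textit{good} if $f_j^a\in N_F$, and \textit{bad} otherwise. Define $A^\nu$ to be the set of $x\in A^{\nu-1}$ such that, for every flower $F$,
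\begin{itemize}
\item[(i)] $h(x_C)=0$ for all $h\in N_F$ of degree at most one;
\item[(ii)] $f_j^x\in N_F+\C\cdot1$ for all good $j\in F\cap\mathcal R$.
\end{itemize}
For good $j$, formula (\ref{shift}) shows that $f_j^x\in N_F+\C\cdot1$ if and only if $x-a$ lies in the linear space
\[
T_j=\{w\in\C^n:\ \beta_j^\nu(\,\cdot\,,w_{P_j})\in N_F+\C\cdot1\}.
\]
Hence $A^\nu$ is an affine space $a+W^\nu$. Call a good $j$ \textit{missed} if $W^\nu\not\subset T_j$. We claim that
\begin{equation}\label{vanish}
\beta_j^\nu\text{ vanishes on }W^\nu\text{ if $j$ is good and not missed.}
\end{equation}
Indeed, let $w\in W^\nu$. Since $w\in T_j$, there is a constant $c$ such that $h=\beta_j^\nu(\,\cdot\,,w_{P_j})+c$ lies in $N_F$. By (i), $h$ vanishes at both $a_C$ and $a_C+w_C$. Subtracting gives $\beta_j^\nu(w_C,w_{P_j})=0$.

\smallskip
\textit{Step 3. Counting the exceptions.} Within a flower the events $P_j\subset U$ are independent, because the petals are disjoint. Each has probability at least $n^{-(s-1)\eta}$, because the core is nonempty. The polynomials $f_j^a$ lie in a space of dimension at most $\binom{s+2}2$. By Lemma \ref{sample}, a flower contains $O(n^{(s-1)\eta})$ bad indices on average. There are at most $n^2/L$ flowers. Hence
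\[
\mathbb E\,\#\{\text{bad }j\}=O(n^{2-3\eta}),\qquad
\mathbb E\,\#\{\text{bad }j\in\mathcal R\}=O(n^{1-\eta}).
\]
Now fix $U$, and apply Lemma \ref{sample} to the annihilators $T_j^\perp\subset(\C^n)^*$ of the good indices. If $T_j^\perp$ lies in the sum of the $T_i^\perp$ with good $i\in\mathcal R$, then $j$ is not missed. So
\[
\mathbb E\,\#\{\text{missed }j\}\le n\cdot n^{1-2\eta}=n^{2-2\eta}.
\]
Finally $\mathbb E|U|=n^{1-\eta}$. By Markov's inequality, with probability at least $\frac12$ each of these four numbers is at most eight times the bound for its mean.

This holds for every $a\in Z^{\nu-1}$. So there is one choice of $(U,\mathcal R)$ which works for at least half of the points. Fix it, let $Z^\nu$ be the set of these points, and add the coordinates in $U$ to $t$.

\smallskip
\textit{Step 4. The new family is controlled.} Vectors spanning $W^{\nu-1}(a)$ are controlled. Hence so are the Gram matrices of the forms $\gamma_j$ on these vectors. By Lemma \ref{control}(b), the set of alive indices takes $n^{O(m)}$ values. The set of bad indices in $\mathcal R$ also takes $n^{O(m)}$ values on $Z^\nu$, since it consists of $O(m)$ out of at most $n^2$ indices. Divide $Z^\nu$ according to these two sets. On each part, the set of indices occurring in (ii) is then fixed.

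The coefficients of $f_j$ are polynomials in $a_0$. If $P_j\subset U$, the coefficients of $f_j^a$ are polynomials in $a_0$ and $t(a)$. Let $M_F$ be the matrix whose columns are the coefficient vectors of the generators of $N_F$. Let $M'_F$ consist of its rows for the monomials of degree two, and $M''_F$ of its rows for the nonconstant monomials. The list of all these matrices is controlled.

By (\ref{ginv}), the polynomials $h$ in (i) are spanned by the columns of
\[
M_F\big(1-(M'_F)^+M'_F\big).
\]
Condition (ii) says that $1-M''_F(M''_F)^+$ annihilates the vector of nonconstant coefficients of $f_j^x$, and this vector is an affine function of $x$ with controlled coefficients. By Lemma \ref{control}(a) and (c), the family $A^\nu(a)$ is controlled. This completes round $\nu$.

\smallskip
\textit{Step 5. Conclusion.} Put $Z'=Z^\ell$ and $W(a)=W^\ell(a)$. Then (a) holds. For $a\in Z'$, only $O(m^2)$ indices are bad or missed in some round. Let $j$ be any other index. By (\ref{vanish}) and induction on $\nu$, it is alive in every round with $j\in J^\nu$, and all the $\beta_j^\nu$ vanish on $W(a)$. Thus $q_j$ and $r_j$ agree on $W(a)$, and (b) follows from Lemma \ref{flower}(b).
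\end{proof}

\section{Degree, Regularity and Applications}\label{s:main}

We now prove the main theorem. It allows a number of quadrics which are not sparse.

\begin{Thm}{\bf(Subexponential degree)}\label{main}
For every $s\ge2$ there is a constant $c_s$ with the following property. Let $Q\subset S_2$ satisfy $\Ktwo$ and contain an $s$-sparse subspace of codimension $\mu$. If the zero set $X\subset\PP^{n-1}$ of $Q$ is nonempty, then
\[
\log\deg X\le c_s\big(n^{1-1/(s^2+s)}+\sqrt\mu\,\big)\log n .
\]
In particular, this holds with $\mu=0$ for every $s$-sparse reduced scheme with property $\Ntwo$.
\end{Thm}

\begin{proof}
Put $m=n^{1-\eta}+\sqrt\mu$ and $d=\dim X$. Choose general linear forms $l_0,\dots,l_d$, and consider
\[
\Lambda=\{l_0=1,\ l_1=\dots=l_d=0\},\qquad\Lambda_0=\{l_0=\dots=l_d=0\}
\]
in $\C^n$. The common zeros of $Q$ on $\Lambda$ form a set $Z$ of exactly $\deg X$ points, and $Q$ has no nonzero common zero on $\Lambda_0$.

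Apply Theorem \ref{cover} to $Z$ and the sparse subspace of $Q$. We obtain $Z'$, $t$ and the spaces $W(a)$, and
\[
\dim Q|_{W(a)}\le O(m^2)+\mu=O(m^2).
\]
The restriction of $Q$ to $W(a)\cap\Lambda_0$ satisfies $\Ktwo$ by Lemma \ref{restrict}, and it has no nonzero common zero. Proposition \ref{dense} therefore gives
\[
\dim\big(W(a)\cap\Lambda_0\big)=O(m).
\]
Since $Z'$ is finite, there is a linear map $t'$ from $\C^n$ to a space of dimension $O(m)$ which is injective on all of these intersections. Then $a$ is the unique solution $x$ of the linear system
\[
x\in a+W(a),\qquad x\in\Lambda,\qquad t'(x)=t'(a).
\]
This system is controlled by $(t,t')$. By Lemma \ref{control}, the map $a\mapsto a$ on $Z'$ is controlled by $(t,t')$.

Consequently $Z'$ is a union of $n^{O(m)}$ parts, each contained in the image of a rational map
\[
\Phi=(\Phi_1,\dots,\Phi_n)/\Phi_0:\ \C^k\dashrightarrow\C^n,\qquad k=O(m),\quad\deg\Phi_i=n^{O(1)}.
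\]
Fix one such map, and let $Y=\{z\in\C^k:\Phi_0(z)\ne0,\ \Phi(z)\in Z\}$. The set $Z$ is defined by equations of degree at most two. So $Y$ is open in a closed set defined by equations of degree $n^{O(1)}$. By Theorem \ref{quoted}(c), $Y$ has $n^{O(m)}$ irreducible components. Since $Z$ is finite, $\Phi$ is constant on each of them. Hence every part has $n^{O(m)}$ points, and
\[
\deg X=|Z|\le2^\ell|Z'|=n^{O(m)}.\qedhere
\]
\end{proof}

\begin{Remk}
The variables need not be independent. Suppose that a space of quadrics satisfies $\Ktwo$ and is spanned by quadrics each written in at most $s$ members of a fixed spanning list of $n$ linear forms. The list embeds the ambient vector space as a subspace $E\subset\C^n$, and the quadrics lift to sparse quadrics on $\C^n$. Taking $\Lambda$ and $\Lambda_0$ inside $E$, the same proof gives the bound of Theorem \ref{main} with $\mu=0$.
\end{Remk}

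For irreducible $X$ the bound depends only on the codimension.

\begin{Coro}{\bf(Varieties)}\label{variety}
Let $X$ be an $s$-sparse irreducible variety of codimension $e\ge2$ with property $\Ntwo$. Then $\log\deg X=O(e^{1-\eta}\log e)$.
\end{Coro}

\begin{proof}
Choose $e$ sparse generators whose differentials are independent at a smooth point of $X$. Then $X$ is a component of their zero set. They involve at most $se$ variables, so $X$ is a cone over the variety $X'$ obtained by setting all the other variables equal to zero. We have $\deg X'=\deg X$. The restricted quadrics define $X'$, are $s$-sparse, and satisfy $\Ktwo$. Apply Theorem \ref{main} with $n\le se$.
\end{proof}

\begin{Coro}{\bf(Sublinear regularity)}\label{regularity}
Let $X\subset\PP^{n-1}$ be an $s$-sparse reduced ACM scheme with property $\Ntwo$. Then
\[
\reg(S/I_X)=O(n^{1-\eta}\log n).
\]
If $X$ is irreducible of codimension $e\ge2$, then $n$ can be replaced by $e$. In particular, for fixed $s$, no family of such schemes has regularity growing linearly in $n$.
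\end{Coro}

\begin{proof}
Let $e$ be the codimension and $r=\reg(S/I_X)$. A general Artinian reduction of $S/I_X$ has the form $\C[y_1,\dots,y_e]/J$, where $J$ is generated by quadrics. It has length $\deg X$, and its top degree is $r$. The ideal $J$ contains a regular sequence of $e$ quadrics. Let $J'$ be the monomial ideal given by Theorem \ref{quoted}(d). Some monomial of degree $r$ lies outside $J'$. It is squarefree, and its $2^r$ divisors also lie outside $J'$. Hence $2^r\le\deg X$. Now apply Theorem \ref{main} and Corollary \ref{variety}.
\end{proof}

\begin{Coro}{\bf(Binomial ideals and toric varieties)}\label{toric}
There is an absolute constant $c$ with the following properties.
\begin{itemize}
\item[(a)] Let $X\subset\PP^{n-1}$ be a reduced scheme with property $\Ntwo$ whose ideal is generated by binomials and monomials. Then $\log\deg X\le c\,n^{19/20}\log n$.
\item[(b)] Let $X$ be the projective toric variety of a finite set of lattice points, not necessarily normal. If $X$ has codimension $e\ge2$ and property $\Ntwo$, then $\log\deg X\le c\,e^{19/20}\log e$.
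\end{itemize}
In both cases the same bound holds for $\reg(S/I_X)$ if $X$ is ACM.
\end{Coro}

\begin{proof}
The quadrics of $X$ are spanned by binomials and monomials, so we may take $s=4$ and $\eta=1/20$.
\end{proof}

\section{Examples and Open questions}\label{s:ex}

\begin{Ex}(Sparsity alone is not enough)
The quadrics $x_i^2-x_n^2$, $1\le i<n$, are $2$-sparse. They define $2^{n-1}$ reduced points, and the regularity of the coordinate ring is $n-1$. Here Theorem \ref{cover} holds with $W(a)=\C^n$, since there are only $n-1$ quadrics. Proposition \ref{dense} does not apply, because there are no linear syzygies.
\end{Ex}

\begin{Ex}(A lower bound)\label{segre}
The Segre variety $\PP^k\times\PP^k$ has $n=(k+1)^2$. It is ACM and $4$-sparse, and it satisfies $\Ntwo$ \cite{L}. Its $h$-vector is $\big(\binom ki^2\big)_{0\le i\le k}$. So its degree is $\binom{2k}k$, and its coordinate ring has regularity $k$. Hence, for $s\ge4$, the exponent $1-\eta$ in Theorem \ref{main} and Corollary \ref{regularity} cannot be replaced by a number less than $1/2$. In particular, the logarithmic bound for monomial ideals in \cite{DHS} does not extend to toric ideals.
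\end{Ex}

\begin{Ex}(Finite abelian groups)
Let $G$ be a finite abelian group, and let $A\subset G$ be a set of $n$ elements whose differences generate $G$. The characters $\chi$ of $G$ give $|G|$ distinct points $[\chi(a)]_{a\in A}$ in $\PP^{n-1}$. Their coordinate ring is Cohen--Macaulay, and its part of degree $k$ has a basis indexed by the $k$-fold sumset $kA$. The quadrics are the binomials given by the relations $a+b=a'+b'$ in $A$. If these points satisfy $\Ntwo$, Corollary \ref{toric} shows that
\[
|G|\le\exp(c\,n^{19/20}\log n),
\]
and that $kA=G$ for all $k\ge c\,n^{19/20}\log n$.
\end{Ex}

We have not tried to optimize the exponent. Example \ref{segre} suggests the following.

\begin{Qu}(The right exponent)
For fixed $s$, is $\log\deg X\le n^{1/2+o(1)}$ for all $s$-sparse reduced schemes with property $\Ntwo$? Is this true at least for toric varieties?
\end{Qu}

Our proof counts points, so it gives no information on multiplicities. It also needs flowers, which a general space of quadrics does not have.

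\begin{Qu}(Removing the hypotheses)
Does every Artinian algebra in $n$ variables defined by quadrics with linear first syzygies have length $\exp(o(n))$? By the argument of Corollary \ref{regularity}, a positive answer would solve Problem (b) for all Cohen--Macaulay algebras.
\end{Qu}

\end{document}
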